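\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\kc}{k_\mathrm{c}}
\newcommand{\kg}{k_\mathrm{g}}
\newcommand{\dS}{\,\mathrm{d}S}
\newcommand{\dx}{\,\mathrm{d}^2x}
\newcommand{\Eb}{E_\mathrm{b}}

\begin{document}

\title{Global stability and nucleation barrier of a liquid film with surface rigidity and spontaneous curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of a flat liquid film covered by a layer with bending rigidity $\kc$ and spontaneous curvature $\kappa_0$ is analyzed for deformations of any size. Let $\gamma$ be the tension of the flat surface. It is proved that this surface has the lowest Helfrich energy among all periodic shapes of its topology, overhangs included, if and only if $\gamma\ge\kc\kappa_0^2/2$. The exact threshold for variable topology is obtained as well. For $0<\gamma<\kc\kappa_0^2/2$ the flat surface is metastable, with a nucleation barrier of order $\gamma/\kappa_0^2$. The exact low-tension asymptotics of the barrier is derived, and is independent of $\kc$. For axisymmetric deformations it is $65.07\,\gamma/\kappa_0^2$. The sign of $\kappa_0$ enters the thin-film equation and decides whether the critical nucleus is a bump or a dimple.
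\end{abstract}

\maketitle

\section{Introduction}
Lipid and surfactant layers cover many liquid films, from wetting films in coating processes to the lining of the lung. Such a layer resists bending and, since its two sides differ, prefers to be curved. Helfrich's energy describes these properties by a rigidity $\kc$ and a spontaneous curvature $\kappa_0$, which supplement the bare tension $\sigma$ \cite{Helfrich}.

K\"opf, Gurevich, Wulf, and Friedrich built this energy into lubrication theory \cite{KGWF}. They reported an effective tension $\sigma-\kc\kappa_0^2/2$, a finite-wavelength instability when it is negative, and a dynamics that is blind to the sign of $\kappa_0$. The minus sign conflicts with membrane theory, where a flat surface has the tension $\gamma=\sigma+\kc\kappa_0^2/2$ \cite{OH,Lipowsky}. It is nevertheless known that spontaneous curvature can make a flat surface unfavorable at positive $\gamma$. Droplets \cite{ST}, the hexagonal arrays of long fingers found by Hu and Granek \cite{HG}, and nanotubes \cite{Lipowsky} can all have lower energy. These results compare the flat state with particular shapes. They leave open whether some other shape wins earlier, and how much energy is needed to leave the flat state.

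The present paper answers both questions for the full Helfrich energy. The tools are two inequalities for the integrated mean curvature, Eqs.~\eqref{eq:ineq1} and \eqref{eq:ineq2}, which to our knowledge are new. We shall find that the combination of Ref.~\cite{KGWF} reappears with a different meaning: when $\gamma-\kc\kappa_0^2/2$ turns negative, the film stays linearly stable but becomes metastable, with a barrier proportional to $\gamma/\kappa_0^2$.

\section{Energy and evolution equation of a covered film}
Consider a liquid on the substrate $z=0$, periodic in $\bm{x}=(x,y)$ with cell area $A$. Its surface $S$ is smooth, embedded, and compact in each cell. It lies in $z>0$ and need not be a graph. The unit normal $\bm{n}$ points into the vapor, and the principal curvatures $\kappa_1,\kappa_2$ are positive for a drop, opposite to the convention of Ref.~\cite{KGWF}. With $J=\kappa_1+\kappa_2$ and $K=\kappa_1\kappa_2$, the energy per cell is
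\begin{equation*}
E=\int\Big[\sigma+\frac{\kc}{2}(J-\kappa_0)^2+\kg K\Big]\dS+\int W(h)\dx .
\end{equation*}
The coefficients are constant, with $\kc>0$ and $\kappa_0\ne0$. Here $h(\bm{x})$ is the total length of the liquid column above $\bm{x}$, which for a graph is the film height. The potential $W$ is smooth and bounded at large $h$, and $W'$ is the disjoining pressure in the sign convention of Ref.~\cite{KGWF}.

The surface enters through three integrals,
\begin{equation*}
a=\int(1-n_z)\dS,\quad M=\int J\dS,\quad B=\int J^2\dS .
\end{equation*}
The divergence theorem and the relation $\Delta_Sz=-Jn_z$ for the surface Laplacian give
\begin{equation}
\int n_z\dS=A,\qquad\int Jn_z\dS=0,\label{eq:null}
\end{equation}
so that $a$ is the excess area. Relative to a flat film of height $\hat h$ and equal volume, the energy is
\begin{equation}
F=\gamma a-\kc\kappa_0M+\frac{\kc}{2}B+\kg\!\int\!K\dS+\!\int\!V(h)\dx,\label{eq:F}
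\end{equation}
where $V(h)=W(h)-W(\hat h)-p_0(h-\hat h)$ and $p_0=W'(\hat h)$.

To isolate the effect of the layer, we assume that the substrate by itself favors the flat film, that is, $V\ge0$. For the disjoining pressure used in Ref.~\cite{KGWF} this holds up to the precursor height, at which $p_0=0$. By a \emph{thick film} we mean the case $V=0$ with the substrate removed to infinity.

The normal variation of the surface energy is the pressure \cite{OH}
\begin{equation}
P=\gamma J-2\kc\kappa_0K-\kc\big(\Delta_SJ+\tfrac12J^3-2JK\big).\label{eq:P}
\end{equation}
For a graph with height scale $h_0$ and small slope $\epsilon$, one has $J\simeq-\Delta h$ and $K\simeq\det\nabla\nabla h$, with relative corrections of order $\epsilon^2$. The terms $J^3$ and $JK$ are smaller than $\Delta_SJ$ by the same factor. The standard lubrication argument \cite{ODB} for viscosity $\mu$ then yields
\begin{align}
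\partial_th&=\nabla\cdot\Big(\frac{h^3}{3\mu}\nabla p\Big),\label{eq:evol}\\
p&=-\gamma\Delta h+\kc\Delta^2h-2\kc\kappa_0\det\nabla\nabla h+W'(h).\notag
\end{align}

Two differences from Ref.~\cite{KGWF} matter here. First, $\kc\kappa_0^2/2$ is added to $\sigma$, as the expansion printed in that paper also implies. A mode of wavenumber $q$ grows at the rate
\begin{equation*}
\lambda(q)=-\frac{\hat h^3}{3\mu}q^2\big[W''(\hat h)+\gamma q^2+\kc q^4\big].
\end{equation*}
An unstable band thus requires $\gamma<0$, as in the buckling of compressed monolayers \cite{MJP}, and at fixed $\sigma$ the spontaneous curvature opposes it.

Second, the determinant term is odd in $\kappa_0$. Its ratio to the bending term is $\kappa_0h_0$, which contains no factor $\epsilon$. For $h_0=10\,$nm and the range of $\kappa_0$ quoted in Ref.~\cite{KGWF}, its magnitude is between $0.1$ and $10$. The term vanishes in one dimension and in linear theory. Both corrections follow directly from the known Eq.~\eqref{eq:P}. They show that the question of stability has to be posed for finite amplitudes.

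\section{Global stability of flat films}
We first prove that, for every surface $S$ and every real $R$,
\begin{equation}
\int\Big(1-\frac{RJ}{2}\Big)^2\dS\ge A.\label{eq:ball}
\end{equation}
The contact argument is of the type used in the Alexandrov--Bakelman--Pucci method \cite{Cabre} and by Montiel and Ros \cite{MR}.

Let $R>0$ and continue the liquid below the substrate. Raise a ball of radius $R$ from $z=-\infty$, with its center on the vertical line through $\bm{x}$, until it first touches $S$ at a point $\bm{y}$. Its center is then $\bm{y}-R\bm{n}$. Since the ball lies in the liquid, $\bm{y}$ belongs to the set $\Gamma\subset S$ on which $1-R\kappa_1\ge0$ and $1-R\kappa_2\ge0$.

As $\bm{x}$ is arbitrary, the horizontal projection of $\bm{y}-R\bm{n}(\bm{y})$ maps $\Gamma$ onto the whole periodic cell. Its Jacobian on $\Gamma$ is $|n_z|(1-R\kappa_1)(1-R\kappa_2)$. The area formula and the inequality of arithmetic and geometric means give
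\begin{equation}
A\le\int_\Gamma|n_z|\Big(1-\frac{RJ}{2}\Big)^2\dS,\label{eq:contact}
\end{equation}
which implies Eq.~\eqref{eq:ball}. For $R<0$ one lowers a ball of radius $|R|$ through the vapor instead.

Equation \eqref{eq:ball} says that $a-RM+R^2B/4\ge0$ for all $R$. Hence
\begin{equation}
M^2\le aB.\label{eq:ineq1}
\end{equation}
This is the Cauchy--Schwarz inequality with the total area replaced by the excess area. A plane together with any number of equal drops gives equality.

Suppose now that $S$ has the topology of the flat surface, so that $\int K\dS=0$. Equations \eqref{eq:F} and \eqref{eq:ineq1} yield
\begin{equation}
F\ge\sigma a+\frac{\kc}{2}\big(\sqrt B-|\kappa_0|\sqrt a\big)^2+\int V\dx.\label{eq:coercive}
\end{equation}
If $\kg\le0$, this holds for connected surfaces of any genus, since these have $\int K\dS\le0$. We arrive at the first main result.

\emph{If $\gamma\ge\kc\kappa_0^2/2$, that is, $\sigma\ge0$, the flat film is the unique energy minimizer of its topology and volume in every periodic cell. If $\sigma<-|p_0/\kappa_0|$, it is not a minimizer in large cells. The threshold is therefore exactly $\gamma=\kc\kappa_0^2/2$ whenever $p_0=0$, in particular for precursor films and thick films.}

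For $\sigma>0$ the first claim is immediate from Eq.~\eqref{eq:coercive}. For $\sigma=0$, the equality $F=0$ forces equality in Eq.~\eqref{eq:ball} with $R=2/\kappa_0$. By Eq.~\eqref{eq:contact}, $|n_z|=1$ on the open set where $J\ne\kappa_0$, so that $J=0$ there. Since $S$ is connected, either $S$ is flat or $J\equiv\kappa_0$. The latter contradicts Eq.~\eqref{eq:null}.

The second claim follows from the familiar tubes of radius $r=1/|\kappa_0|$ \cite{HG,Lipowsky}, whose surface energy is $2\pi r\sigma$ per unit length. For $\kappa_0>0$, a vertical liquid finger of length $L$ has
\begin{equation*}
F\le(2\pi r\sigma+\pi r^2|p_0|)L+O(1).
\end{equation*}
For $\kappa_0<0$, place a liquid cube of side $L$ with rounded edges on the film. Sink wells of radius $r$ and depth $L-O(1)$ into it, on a square grid of spacing $3r$. Then
\begin{equation*}
F\le\big[2\pi r\sigma+(9-\pi)r^2|p_0|\big]\frac{L^3}{9r^2}+O(L^2).
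\end{equation*}
Both bounds are negative for $\sigma<-r|p_0|$ and large $L$. The volume is restored by lowering the whole surface, at a cost that vanishes as $A\to\infty$.

Arbitrary topology, with detached drops and bubbles, can be treated when $-2\kc<\kg\le0$. Since $K\le J^2/4$, we have $\kg\int K\dS\ge\kg B/4$. Inserting Eq.~\eqref{eq:ineq1} into Eq.~\eqref{eq:F} and minimizing over $B$ gives
\begin{equation}
F\ge(\gamma-\gamma_\mathrm{s})a,\qquad\gamma_\mathrm{s}=\frac{\kc^2\kappa_0^2}{2\kc+\kg}.\label{eq:free}
\end{equation}
A sphere of signed radius $R_\mathrm{s}=(2\kc+\kg)/(\kc\kappa_0)$ has the surface energy $4\pi R_\mathrm{s}^2(\gamma-\gamma_\mathrm{s})$. Replacing the tubes above by strings of such spheres shows that $\gamma_\mathrm{s}$ is the exact threshold for $p_0=0$. The droplet criterion of microemulsion theory \cite{ST} thus cannot be undercut by any other shape.

These bounds also constrain the dynamics. Let $\sigma>0$, and consider any smooth motion of a surface of flat topology in which $F$ plus the kinetic energy does not exceed its initial value $E_0$. Equation \eqref{eq:coercive} gives $a\le E_0/\sigma$ and, after minimizing over $a$, $B\le2\gamma E_0/(\kc\sigma)$. This holds at all times and for perturbations of any size.

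\section{Absence of steady patterns}
A global minimum could still coexist with other steady profiles. For thick films this does not happen: \emph{if $\sigma\ge0$, every smooth periodic graph with constant $P$ is flat.} No bound on the slope is assumed. Bernstein theorems of this kind are known for Willmore graphs, where $\sigma=\kappa_0=0$ \cite{CL,Bern}.

By reflection we may take $\kappa_0>0$. Put $s=\sigma/\kc$, $\nu=n_z>0$, and $v=(J-\kappa_0)/\nu$. In this section, $\nabla$ is the gradient on $S$. The Codazzi equation gives $\Delta_S\nu+(J^2-2K)\nu=\nabla J\cdot\nabla z$. With it, Eq.~\eqref{eq:P} takes the divergence form
\begin{equation*}
\nu P=-\kc\nabla\cdot\bm{j},\quad\bm{j}=\nu^2\nabla v+\big(s+\tfrac12\nu^2v^2\big)\nabla z,
\end{equation*}
which extends that of Ref.~\cite{DD}. Integration shows that a constant $P$ vanishes, so that $\nabla\cdot\bm{j}=0$.

We first show that $v<0$. Let $v_+=\max(v,0)$ and $\eta>0$, and test the equation with $\chi=v_+/(v_++\eta)$. The term containing $s$ is $s\int\chi J\nu\dS\ge0$. For $g=\ln(1+v_+/\eta)$ the remaining terms give
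\begin{equation*}
\int\nu^2|\nabla g|^2\dS\le\frac12\int\nu^2v_+|\nabla g|\dS .
\end{equation*}
Thus $\nabla g$ is bounded in $L^2$ as $\eta\to0$. At the lowest point of $S$ we have $J\le0$, so $g$ vanishes on a fixed neighborhood of that point. By the Poincar\'e inequality $g$ is bounded in $L^2$, which forces $v_+=0$. Furthermore,
\begin{equation*}
\nabla\cdot\big[\nu^2\nabla v+(\tfrac12\nu^2v\nabla z)\,v\big]-s\nu^2v=s\kappa_0\nu\ge0 .
\end{equation*}
Read as a linear inequality for $v\le0$, this gives $v<0$ by the strong maximum principle.

We may now test with $\varphi=z/2-1/v$. Since $\bm{j}=\nu^2v^2\nabla\varphi+s\nabla z$,
\begin{equation*}
0=\int\nu^2v^2|\nabla\varphi|^2\dS+sI,\quad I=\int\nabla z\cdot\nabla\varphi\dS .
\end{equation*}
The function $\tau=1-J/\kappa_0$ is positive, and $\int(\tau-1)\dx=0$ by Eq.~\eqref{eq:null}. Integrating by parts and adding this zero, we obtain
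\begin{align*}
I&=\int\Big[\frac{1-\nu^2}{2\nu}+\frac{\nu}{\tau}-\nu+\tau-1\Big]\dx\\
&\ge2\int(\sqrt\nu-\nu)\dx .
\end{align*}
Here we used $(1-\nu^2)/(2\nu)\ge1-\nu$ and $\nu/\tau+\tau\ge2\sqrt\nu$. For $s>0$ it follows that $\nu\equiv1$.

For $s=0$ it follows that $\varphi$ is constant. Then $J=\kappa_0-2\nu/(z_0-z)$ with a constant $z_0>z$, which is the reduced equation of Ref.~\cite{PP}. At the highest point $J\ge0$, so $z_0-z_{\max}\ge2/\kappa_0$. At the lowest point $J\le0$, so $z_0-z_{\min}\le2/\kappa_0$. Hence $z_{\max}=z_{\min}$.

\section{Metastability of flat films}
We turn to the window $0<\gamma<\kc\kappa_0^2/2$ and to localized deformations of an infinite film. Now $S$ is a smoothly embedded plane that coincides with $z=\hat h$ outside a bounded region. Equation \eqref{eq:F} still applies, with the distant film acting as a reservoir. A path is a $C^2$-continuous family of such surfaces, deformed within a common bounded region. The nucleation barrier $\Eb$ is the infimum of $\max F$ over all paths from the flat film to a state with $F<0$.

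For a smooth, compactly supported function $\zeta(\bm{x})$, define the small-slope forms of $a$, $B$, and $M$,
\begin{gather*}
a_0=\frac12\int|\nabla\zeta|^2\dx,\qquad B_0=\int(\Delta\zeta)^2\dx,\\
M_0=-\frac12\int|\nabla\zeta|^2\Delta\zeta\dx,
\end{gather*}
and the pure number
\begin{equation}
c_*=\inf_{M_0\ne0}c[\zeta],\qquad c[\zeta]=\frac{a_0B_0^2}{4M_0^2}.\label{eq:cstar}
\end{equation}
The next section shows that $26.3<c_*<65.1$. The second main result is the following.

\emph{For a thick film, throughout the window,}
\begin{equation}
\frac{\pi}{2}\,\frac{\gamma}{\kappa_0^2}\le\Eb\le C\,\frac{\gamma}{\kappa_0^2},\label{eq:twosided}
\end{equation}
\emph{and, as $\delta=\gamma/(\kc\kappa_0^2)\to0$,}
\begin{equation}
\Eb=\big[c_*+o(1)\big]\frac{\gamma}{\kappa_0^2}.\label{eq:barrier}
\end{equation}
\emph{Both lower bounds hold for every film with $V\ge0$.} In this section $C$ denotes universal constants, and $\|\cdot\|$ is the $L^2$ norm.

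We begin with the lower bound in Eq.~\eqref{eq:twosided}. Let $f=1-n_z$, so that $0\le f\le2$, $a=\int f\dS$, and $M=\int Jf\dS$. The Gauss--Bonnet theorem gives $\int K\dS=0$. The Gauss map therefore has degree zero, and $\int fK\dS=0$ as well. Writing $b^2=\kappa_1^2+\kappa_2^2=J^2-2K$, we have $\int b^2\dS=B$ and
\begin{equation*}
|\nabla_Sf|^2\le b^2(1-n_z^2)=b^2f(2-f).
\end{equation*}

Brendle's sharp Michael--Simon inequality \cite{Brendle} states that, for smooth, compactly supported $\phi\ge0$ on a surface in $\mathbb{R}^3$,
\begin{equation}
2\sqrt\pi\,\|\phi\|\le\int\sqrt{|\nabla_S\phi|^2+J^2\phi^2}\dS.\label{eq:MS}
\end{equation}
For $\phi=f$ the radicand is at most $f(2b^2+2fK)$. By the Cauchy--Schwarz inequality, the right side is then at most $\sqrt{2aB}$. Together with $|M|\le\sqrt B\,\|f\|$ this gives
\begin{equation}
\|f\|^2\le\frac{aB}{2\pi},\qquad M^2\le\frac{aB^2}{2\pi}.\label{eq:ineq2}
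\end{equation}
Consequently,
\begin{equation*}
F\ge\gamma a+\frac{\kc}{2}B\Big(1-|\kappa_0|\sqrt{2a/\pi}\Big),
\end{equation*}
and $F\ge\gamma a$ as long as $a\le\pi/(2\kappa_0^2)$. Every path to negative energy has to cross this value of $a$, which proves the bound.

To obtain the constant $c_*$, we sharpen Eq.~\eqref{eq:ineq2} for $B\le1$. Small $B$ does not imply small slopes, so a Taylor expansion is not available, and we use conformal coordinates instead. Being simply connected and Euclidean at infinity, $S$ has a conformal parametrization by $\mathbb{R}^2$, with $\mathrm{d}S=e^{2u}\mathrm{d}^2x$. For complete conformal immersions of the plane with $\int K\dS=0$ and $\int b^2\dS\le1$, the M\"uller--\v{S}ver\'ak estimate states that $|u|\le C\int b^2\dS$ after a dilation of the coordinates (Ref.~\cite{MuS}, and Theorem 6.1 of Ref.~\cite{KS}).

Let $\zeta=z-\hat h$ in these coordinates. Then $|\nabla\zeta|^2=e^{2u}f(2-f)$ and $\Delta\zeta=-e^{2u}Jn_z$. Hence $a_0\le a$, $B_0\le e^{CB}B$, and
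\begin{equation*}
M_0=\int e^{2u}J\Big[f-\frac{3-f}{2}f^2\Big]\dS .
\end{equation*}
Equation \eqref{eq:MS} with $\phi=f^2$ gives $\|f^2\|\le C\int bf\dS\le C\sqrt B\,\|f\|$. Using Eq.~\eqref{eq:ineq2}, we find
\begin{equation*}
|M-M_0|\le C\sqrt B\,\big(B\|f\|+\|f^2\|\big)\le CB^{3/2}\sqrt a .
\end{equation*}
The definition \eqref{eq:cstar} now yields
\begin{equation}
|M|\le\big(1+C\sqrt B\big)\frac{B\sqrt a}{2\sqrt{c_*}}.\label{eq:sharp}
\end{equation}

Fix $0<\eta<1$, and choose $B_\eta\le1$ with $C\sqrt{B_\eta}\le\eta$. In the region $B\le B_\eta$, $a\le(1-\eta)^2c_*/\kappa_0^2$, Eq.~\eqref{eq:sharp} gives $F\ge\gamma a+\eta^2\kc B/2$. Every path to negative energy reaches the boundary of this region, so
\begin{equation*}
\frac{\kappa_0^2\Eb}{\gamma}\ge\min\Big\{(1-\eta)^2c_*,\ \frac{\eta^2B_\eta}{2\delta}\Big\}.
\end{equation*}
Letting $\delta\to0$ and then $\eta\to0$ proves the lower bound in Eq.~\eqref{eq:barrier}.

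For the upper bound, take $\zeta$ with $c[\zeta]$ close to $c_*$. The quotient is invariant under changes of amplitude and width, so we may arrange that $B_0=4a_0$ and $M_0=2a_0$. Then $a_0=c[\zeta]$. Consider the path
\begin{equation}
h=\hat h+\frac{\alpha}{\kappa_0}\,\zeta(\bm{x}/\ell),\quad\ell=\sqrt{\kc/\gamma},\quad0\le\alpha\le2.\label{eq:path}
\end{equation}
Its squared slopes are of order $\delta$, and expansion of Eq.~\eqref{eq:F} gives, uniformly in $\alpha$,
\begin{equation*}
F=\frac{\gamma}{\kappa_0^2}\Big\{c[\zeta]\,(3\alpha^2-2\alpha^3)+O(\delta)\Big\}.
\end{equation*}
The polynomial has its maximum $1$ at $\alpha=1$ and equals $-4$ at $\alpha=2$. This completes the proof of Eq.~\eqref{eq:barrier}.

It also proves the upper bound in Eq.~\eqref{eq:twosided} for $\delta$ below some $\delta_0>0$. For $\delta_0\le\delta<1/2$, deform the plane into a finger with a cylindrical part on which $J=\kappa_0$, along a path that is fixed in units of $1/|\kappa_0|$. On this path $F\le C\kc\le C\gamma/(\delta_0\kappa_0^2)$. Lengthening the cylinder then lowers $F$ without bound, since $\sigma<0$.

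\section{The shape of the critical nucleus}
It remains to evaluate the quotient \eqref{eq:cstar}. We use Weinstein's sharp inequality in $\mathbb{R}^d$ \cite{Weinstein},
\begin{equation}
\int|w|^{2+4/d}\le\frac{d+2}{d}\Big(\frac{1}{N_d}\int w^2\Big)^{2/d}\int|\nabla w|^2.\label{eq:GN}
\end{equation}
Equality holds for the positive, radial, decaying solution $Q_d$ of $\Delta Q-Q+Q^{1+4/d}=0$, and $N_d=\int Q_d^2$. The published values are $N_2\approx11.70$ \cite{Weinstein} and $N_4\approx2\pi^2\times20.7129$ \cite{YRZ}.

For an axisymmetric profile, write $\zeta'(r)=-rw(r)$ and regard $w$ as a radial function in \emph{four} dimensions. Since $\Delta\zeta=-(2w+rw')$, integration by parts gives
\begin{gather*}
a_0=\frac{1}{2\pi}\int_{\mathbb{R}^4}w^2,\qquad B_0=\frac1\pi\int_{\mathbb{R}^4}|\nabla w|^2,\\
M_0=\frac{1}{3\pi}\int_{\mathbb{R}^4}w^3 .
\end{gather*}
By Eq.~\eqref{eq:GN} with $d=4$, we have $c[\zeta]\ge N_4/(2\pi)$, and smooth truncations of $Q_4$ approach this value.

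The proof of Eq.~\eqref{eq:barrier} can be carried out within the class of axisymmetric surfaces, because their conformal coordinates can be chosen axisymmetric. The barrier for axisymmetric paths is therefore
\begin{equation}
\Eb^\mathrm{ax}=\Big[\frac{N_4}{2\pi}+o(1)\Big]\frac{\gamma}{\kappa_0^2},\qquad\frac{N_4}{2\pi}\approx65.07 .\label{eq:ax}
\end{equation}

For a general profile, let $\rho=|\nabla\zeta|$. Where $\rho>0$, let $\zeta_{11}$ and $\zeta_{22}$ be the diagonal entries of the Hessian along and across the gradient, and set them to zero elsewhere. From $\int\nabla\cdot(\rho^2\nabla\zeta)\dx=0$ we get $\int\rho^2(3\zeta_{11}+\zeta_{22})\dx=0$, so that $M_0=-\frac13\int\rho^2\zeta_{22}\dx$. Moreover,
\begin{equation*}
\|\nabla\rho\|^2+\|\zeta_{22}\|^2\le\|\nabla\nabla\zeta\|^2=B_0 .
\end{equation*}
Equation \eqref{eq:GN} with $d=2$ and $w=\rho$ gives
\begin{equation*}
M_0^2\le\frac{4a_0}{9N_2}\|\nabla\rho\|^2\|\zeta_{22}\|^2\le\frac{a_0B_0^2}{9N_2}.
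\end{equation*}
Thus $9N_2/4\le c_*\le N_4/(2\pi)$, which is the range quoted above.

The axisymmetric critical nucleus is
\begin{equation}
h(r)=\hat h+\frac{1}{\kappa_0}\int_{r/\ell}^\infty\xi\,Q_4(\xi)\,\mathrm{d}\xi.\label{eq:nucleus}
\end{equation}
It is an exact steady solution of Eq.~\eqref{eq:evol} with $W=0$. Indeed, for $h'=-rw$ the condition $p=0$ integrates once to
\begin{equation*}
-\kc\Big(w''+\frac3rw'\Big)+\gamma w=\kc\kappa_0w^2,
\end{equation*}
which is solved by $w=Q_4(r/\ell)/(\kappa_0\ell^2)$. The nucleus is a bump for $\kappa_0>0$ and a dimple for $\kappa_0<0$. Its width $\ell$ diverges as $\gamma\to0$, while its height is a fixed multiple of $1/|\kappa_0|$. At low tension it therefore lies within the lubrication regime.

Finally, we show that profiles beyond the barrier run away under Eq.~\eqref{eq:evol}. Related blow-up results exist for a model of epitaxial growth with the same determinant term \cite{EGP}. Take a smooth, positive, periodic solution with $W=0$, $\gamma>0$, and mean height $\hat h$. Evaluate $G=\gamma a_0+\kc B_0/2$ and $F_0=G-\kc\kappa_0M_0$ on $h-\hat h$. Since $p=\delta F_0/\delta h$,
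\begin{equation*}
\dot F_0=-\!\int\!\frac{h^3}{3\mu}|\nabla p|^2\dx,\quad\int\!p\,(h-\hat h)\dx=3F_0-G.
\end{equation*}

Suppose that $F_0<0$ initially, as at the end of the path \eqref{eq:path}. Volume conservation bounds $\int|h-\hat h|\dx$, so Nash's inequality gives $\|h-\hat h\|^2\le c_1G^{1/2}$. The positive constants $c_i$ depend only on the cell, $\hat h$, and the material parameters. The Poincar\'e inequality for $p$ then yields
\begin{equation*}
\|\nabla p\|^2\ge c_2\frac{(3|F_0|+G)^2}{G^{1/2}}\ge c_2|F_0|^{3/2}.
\end{equation*}
Integrating the resulting inequality for $\dot F_0$, we find
\begin{equation*}
\int_0^T(\min h)^3\,\mathrm{d}t\le c_3|F_0(0)|^{-1/2}
\end{equation*}
for every $T$ within the lifetime of the solution. Either the smooth positive solution ends in finite time, or its minimum height comes arbitrarily close to zero. In neither case does it relax smoothly to the flat film, although that film is linearly stable.

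\section{Conclusions \& Outlook}
The stability of a flat surface with rigidity and spontaneous curvature has been determined for deformations of any amplitude. At fixed topology there are three regimes for a thick film. For $\gamma\ge\kc\kappa_0^2/2$ the flat state is the global minimizer and the only steady periodic height profile. For $0<\gamma<\kc\kappa_0^2/2$ it is metastable, with a barrier of order $\gamma/\kappa_0^2$. Only for $\gamma<0$ is it linearly unstable. Global minimality and the lower bounds on the barrier extend to every thin film that the substrate favors. In particular, a layer with $\sigma\ge0$ cannot break up such a film, contrary to the prediction of Ref.~\cite{KGWF}.

Some questions remain open. We expect that the optimal nucleus is axisymmetric, so that $c_*=N_4/(2\pi)$, but have proved only the bounds given above. For $p_0\ne0$ the threshold has been located only within $-|p_0/\kappa_0|\le\sigma\le0$. The upper bounds on the barrier neglect the substrate, which should matter most for $\kappa_0<0$, since the dimple \eqref{eq:nucleus} does not fit into a very thin film. It would also be useful to treat insoluble layers, whose tension changes as the surface is stretched.

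\end{document}
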